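# Diffusion-limited aggregation on Sol and other Liouville groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study diffusion-limited aggregation on Cayley graphs of exponential growth, with a sticking rule that has an exponentially small tail. We prove that on lattices in Sol, and on all polycyclic groups of exponential growth, the aggregate at time infinity is fractal: its density along a random walk is bounded between two negative powers. The amplitude and the range of the tail may be arbitrarily small.

## 1. Introduction

In diffusion-limited aggregation (DLA), introduced by Witten and Sander [21], random walkers arrive one at a time from infinity and stick to a growing cluster. The central conjecture about the model is that the cluster is fractal, and in particular that it has density zero.

In $\mathbb Z^d$ this is open. Kesten [17] bounded the radius from above and the mass from below, and Benjamini and Yadin [6] extended the radius bounds to other graphs. These results say that the aggregate is not too sparse. In the conjectured direction, Dembo and Junge [12] recently showed that a positive fraction of sites stays vacant. Density zero is known for certain heavy-tailed walks on $\mathbb Z$ [1, 2].

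On the hyperbolic plane the conjecture fails: Eldan [13] proved that the aggregate has positive upper density. He explained this heuristically by the exponential decay of the harmonic potential. It is natural to ask which property of a homogeneous space decides between the two behaviors, and whether there is any such space on which a short-range DLA can be proved to be fractal.

We answer the second question affirmatively. For the first, our results point to the Liouville property, that is, to sublinear entropy of the random walk.

Let $\Gamma$ be a group with identity $o$ and a finite symmetric generating set $S\not\ni o$. Write $|x|$ for word length, $X_n$ for the simple random walk, $P$ for its transition operator and $G$ for its Green function. A *sticking kernel* is a summable function $q:\Gamma\to[0,1]$ that equals $1$ on $S\cup\{o\}$. When the aggregate is $A$, a walker at $x$ sticks there with probability
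$$\kappa_A(x)=\min\Big(1,\sum_{a\in A}q(a^{-1}x)\Big).$$
The classical contact rule is $q=\mathbf 1_{S\cup\{o\}}$. We start from $A_0=\{o\}$ and denote the final aggregate by $A_\infty$. Arrival from infinity is defined by time reversal, as in [13]; see Section 2.

We measure density along a walk from $o$ that is independent of the aggregate. Put
$$N(n)=\mathbb E\,\#\{0\le i<n:\ X_i\in A_\infty\},$$
so that the density at scale $n$ is $N(n)/n$.

**Theorem 1.1.** *Let $\Gamma$ be a polycyclic group of exponential growth (for example, a lattice in Sol), a Baumslag–Solitar group $BS(1,m)$, or a lamplighter group $(\mathbb Z/m)\wr\mathbb Z$, where $m\ge2$. Let $S$ be arbitrary, and suppose that $q(x)\ge\varepsilon e^{-\lambda|x|}$ for some $\varepsilon,\lambda>0$. Then there are $c,C,\delta>0$ such that*
$$c\sqrt n\le N(n)\le Cn^{1-\delta}\qquad\text{for all }n\ge1 .$$

By Borel–Cantelli along powers of two, almost surely only $O(n^{1-\delta/2})$ of the first $n$ steps land in $A_\infty$.

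Theorem 1.1 follows from a statement with no algebraic assumptions. Let $H(n)$ be the Shannon entropy of $X_n$.

**Theorem 1.2.** *Let $\Gamma$ have exponential growth, and let $0<\beta<1$. The following hold for all $n\ge 2$, with positive constants independent of $n$.*

1. *For every sticking kernel, $N(n)\ge cH(n)$.*
2. *Suppose that $H(n)\le Cn^\beta$ and $q(x)\ge\varepsilon G(o,x)^p$ for some $\varepsilon,p>0$. Then $N(n)\le Cn(\log n)^{-\delta}$. If also $H(n)\ge cn^\beta$, then $N(n)\le Cn^{1-\delta}$.*
3. *Suppose that $H(n)\ge cn^\beta$ and $\mathbb E|X_n|\le Cn^\beta$, and that $q(x)\ge\varepsilon\exp(-\lambda|x|\log^\alpha(2+|x|))$ for some $\varepsilon,\lambda>0$ and $0\le\alpha<\beta$. Then*
$$N(n)\le Cn\exp\big(-\delta(\log n)^{1-\alpha/\beta}\big).$$

**Remark 1.3.** Entropy is linear exactly when the graph is not Liouville [16], and this includes all nonamenable groups. Part 1 thus gives a counterpart of Eldan's theorem. Under one and the same rule, the density is positive on cocompact lattices in $\mathbb H^3$ and $\mathbb H^2\times\mathbb R$, and it is zero on lattices in Sol. Exponential decay of the potential does not decide the matter, since the Green function of the standard lamplighter graph decays exponentially [11]. Part 3 shows that the density vanishes even for some tails lighter than every exponential.

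**Remark 1.4.** We do not prove the upper bounds for the contact rule. The tail of $q$ is needed, mainly in Lemma 4.1. We also do not treat Liouville groups whose entropy is nearly linear, and the Euclidean conjecture remains open.

Here is the idea of the proof. Let $w(x)$ be the expected number of times that walkers pass through $x$. The Laplacian of $w$ is the probability of belonging to $A_\infty$. So the density is the rate at which $w$ increases along a random walk.

Suppose that a particle sticks unusually early at distance $k$ from the aggregate. This has probability $e^{-O(k)}$, and it lets the aggregate skip a stretch of the walk of diameter $k$, at no cost in $w$. In Sol, a further stretch of diameter $Ck$ has enough entropy to hide where the lucky particle was. Among the exponentially many possible locations, about the expected fraction really is lucky. The saving is therefore present in the true process, and it is a fixed fraction of the time. Collecting such a fraction at each of about $\log n$ scales gives a power law. In $\mathbb Z^d$ the available entropy is only of order $\log k$, and the argument fails.

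Section 2 constructs the process. Section 3 cuts a random walk path into nested blocks, marks the places where luck will be used, and shows that the path has enough entropy to pay for all scales at once. Section 4 proves that conditioning on luck at the marks lowers $w$, and that the conditioning can be removed. Section 5 completes the proofs.

## 2. Preliminaries

Throughout, $\Gamma$ has exponential growth. Constants may depend on $\Gamma$, $S$, $q$ and the fixed exponents. We use $\mathbf P_x,\mathbf E_x$ for the walk and $\mathbb P,\mathbb E$ for the aggregate. We put $\Delta=P-I$ and $g=G(o,o)$, and write $\partial B$ for the outer vertex boundary of $B$.

### 2.1. Entropy and the Green metric

Varopoulos' bound [20] states that $P^n(x,y)\le Ce^{-cn^{1/3}}$. Hence the walk is transient, $H(n)\ge cn^{1/3}$, and
$$\sum_xG(o,x)^2=\sum_n(n+1)P^n(o,o)<\infty.$$

The increments $h_i=H(i+1)-H(i)$ are nonnegative and nonincreasing [16]. Moreover, $h_i$ is the average over $s\in S$ of the relative entropy of $P^i(s,\cdot)$ with respect to $P^{i+1}(o,\cdot)$. Pinsker's inequality gives the following standard estimate (compare [4, 14]):
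$$\|P^i(y,\cdot)-P^{i+1}(x,\cdot)\|_1\le\sqrt{2|S|h_i}\qquad\text{for neighbors }x,y.\tag{1}$$

The *Green metric* of Blachère and Brofferio [7] is
$$d(x,y)=-\log\mathbf P_x(\text{the walk hits }y)=-\log\big(G(x,y)/g\big).$$
It is left-invariant. Neighbors are at distance between some $d_0>0$ and $\log|S|$. Since $\sum_xe^{-2d(o,x)}<\infty$, a ball of radius $\rho$ has at most $Ce^{2\rho}$ points. Balls and diameters refer to $d$ unless stated otherwise.

Let $\tau(\rho)$ be the expected exit time of the closed ball of radius $\rho$, starting from its center. The relation between $d$ and entropy used next is familiar from [8].

**Lemma 2.1.**

(a) *If $n<\tau(\rho)/2$, then $H(n)\le C(\rho+1)$. In particular, if $H(n)\ge cn^\beta$ for all $n$, then $\tau(\rho)\le C\rho^{1/\beta}$ for $\rho\ge d_0$. This always applies with $\beta=1/3$.*

(b) *If $H(n)\le Cn^\beta$ for all $n$, then $\tau(\rho)\ge c\rho^{1/\beta}$.*

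(c) *If $\mathbf E_o|X_n|\le Cn^\beta$ for all $n$, then $H(n)\le Cn^\beta$, and the expected exit time of the word ball of radius $k$ is at least $ck^{1/\beta}$.*

*Proof.* The bound $P^n\le G$, and Gibbs' inequality applied to the summable weight $e^{-2d(o,\cdot)}$, give
$$\mathbf E_od(o,X_n)-C\le H(n)\le2\,\mathbf E_od(o,X_n)+C.\tag{2}$$

If the walk exits the ball of radius $2\rho$ within $n$ steps with probability at least $1/2$, then $\tau(\rho)\le2n$. So under the assumption of (a), this probability is below $1/2$. Recenter the ball after each exit. The number of exits completed by time $n$ then has mean at most $1$. Hence $\mathbf E_od(o,X_n)\le2(2\rho+\log|S|)$, and (2) gives (a).

Let $\ell$ be either metric, and suppose $\mathbf E_o\ell(o,X_i)\le k/8$ for all $i\le n$. Let $\sigma$ be the exit time of the $\ell$-ball of radius $k$. The strong Markov property and Markov's inequality give
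$$\tfrac34\,\mathbf P_o(\sigma\le n)\le\mathbf P_o\big(\ell(o,X_n)>k/2\big)\le\tfrac14 .$$
Thus $\mathbf E_o\sigma\ge2n/3$. Together with (2), this proves (b) and (c). ∎

### 2.2. Construction of the DLA

For finite $A$, the probability that a walker from $x$ never sticks is
$$u_A(x)=\mathbf E_x\prod_{i\ge0}\big(1-\kappa_A(X_i)\big).$$
Reversing the path of a walker that comes from infinity and sticks at $x$ leads to the growth rate
$$e_A(x)=\kappa_A(x)\,Pu_A(x).$$
Since $u_A=(1-\kappa_A)Pu_A$, we have
$$\Delta u_A=e_A\ge\kappa_Au_A.\tag{3}$$
Both $u_A$ and $e_A$ vanish on $A$. For the contact rule, $e_A$ is the equilibrium measure of $A\cup\partial A$.

The aggregate $(A_t)_{t\ge0}$ is the Markov process that starts from $\{o\}$ and adds each $x$ at rate $e_{A_t}(x)$. The total rate is at most $K|A_t|$, where $K=\sum_xq(x)$. So there is no explosion, and $\mathbb E|A_t|\le e^{Kt}$. We set $A_\infty=\bigcup_tA_t$.

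We use the usual time-change construction. Let $(\xi_x)_{x\in\Gamma}$ be independent exponential variables of mean one, called *thresholds*. A site $x\ne o$ joins the aggregate when
$$I_t(x)=\int_0^te_{A_s}(x)\,ds$$
reaches $\xi_x$. In particular, $I_\infty(x)\le\xi_x$.

### 2.3. The odometer

Define
$$W_t(x)=\int_0^tu_{A_s}(x)\,ds,\qquad W=W_\infty,\qquad w=\mathbb EW.$$
This is the analogue of the odometer of internal aggregation models [18]. By (3) and the bound $\kappa_{A_s}\ge q$,
$$\Delta W_t=I_t,\qquad W(o)=0,\qquad q(x)W(x)\le\xi_x.\tag{4}$$

**Fact 2.2.** *Let $\xi$ be exponential of mean one, possibly conditioned to be at most $\eta$. Then $\mathbb E\min(\xi,l)\le\mathbb P(\xi<l)$ for every $l\in[0,\infty]$, with equality in the unconditioned case.*

Indeed, the survival function of $\xi$ is at most its density, and the two are equal in the unconditioned case.

Now fix $x\neq o$ and all thresholds except $\xi_x$. Let $l$ be the value of $I_t(x)$ in the process in which $x$ is forbidden to join. Then $I_t(x)=\min(\xi_x,l)$, and almost surely $x\in A_t$ exactly when $\xi_x<l$. Consequently,
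$$\Delta\,\mathbb EW_t(x)=\mathbb P\big(x\in A_t\setminus\{o\}\big).\tag{5}$$
When $q>0$ everywhere, (4) allows us to take $t=\infty$.

## 3. Geometric lemmas

This section concerns only the random walk. Fix $\gamma>1$ and put
$$\Lambda=4+\frac{2}{1-2^{1-\gamma}}.$$
For an integer time interval $I$, let $\operatorname{diam}I=\max_{s,t\in I}d(X_s,X_t)$. Call $I$ *$r$-rich* if, however it is cut into consecutive intervals $I_1,\dots,I_k$ sharing endpoints,
$$\sum_i(\operatorname{diam}I_i)^\gamma\ge r^\gamma.$$
An $r$-rich interval has diameter at least $r$, and every interval containing it is $r$-rich. Let $\theta(r)$ be the expectation of the first $n$ for which $[0,n]$ is $r$-rich.

The first lemma says that a sub-ballistic walk becomes $r$-rich in about the time it needs to travel distance $r$.

**Lemma 3.1.** *For every $\gamma'>\gamma$ there is $C$ such that, for $r\ge d_0$,*
$$\theta(r)\le C\sup_{d_0\le\rho\le r}\tau(\rho)\,(r/\rho)^{\gamma'}.$$

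*Proof.* Denote the supremum by $T$, and note that $T\ge1$. Call a time $i$ *fast* if, for every $\rho=2^{-l}r\ge d_0$ with $l\ge0$ an integer, the walk leaves the ball of radius $\rho$ around $X_i$ within $C_1T(\rho/r)^\gamma$ steps after time $i$. By Markov's inequality, $i$ fails to be fast with probability at most
$$C_1^{-1}\sum_{l\ge0}2^{-l(\gamma'-\gamma)},$$
which is at most $1/4$ for large $C_1$. So with probability at least $1/2$, at least half of the times in $[0,n)$ are fast. Assume this happens.

Suppose that $[s,t]$, with $s<t$, has diameter $x<r$. Then $x\ge d_0$, so one of the radii $\rho$ above lies in $[x,2x)$. It follows that $[s,t)$ contains at most $C_1T(2x/r)^\gamma$ fast times. Hence any partition of $[0,n]$ either has a part of diameter at least $r$, or satisfies
$$n/2\le2^\gamma C_1T\,r^{-\gamma}\sum_i(\operatorname{diam}I_i)^\gamma .$$
For $n=\lceil2^{\gamma+1}C_1T\rceil$, the interval $[0,n]$ is therefore $r$-rich with probability at least $1/2$. Independence of increments gives $\theta(r)\le2n$. ∎

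Now suppose we are given numbers $r_1,\dots,r_J$ and finite sets $B_1,\dots,B_J$ containing $o$, such that
$$r_{j+1}\ge2r_j,\qquad\operatorname{diam}B_j<r_j.\tag{6}$$
We define *blocks* recursively. A block of level $0$ is one step of the walk. A block of level $j\ge1$ started at $x$ has two parts:

1. Run the walk until it exits $xB_j$. The exit point is called a *mark of level $j$*.
2. Run blocks of level $j-1$ one after another. Stop at the end of the first one by which the time interval since this mark has become $r_j$-rich.

The length of a block is a stopping time that depends only on the increments. We use the following notation for level $j$:

- $m_j$ is the mean length of a block;
- $t_j$ is the mean length of its first part;
- $v_j\ge1$ is the mean number of level-$(j-1)$ blocks in its second part;
- $b_j=2\sum_{i\le j}\theta(r_i)$, which is finite by Lemmas 2.1 and 3.1.

**Lemma 3.2.** *At any stopping time during a block of level $j\geq 1$, the conditional expectation of its remaining length is at most $b_j$. Moreover,*
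$$\frac{v_1\cdots v_J}{m_J}\le\prod_{j=1}^J\Big(1-\frac{t_j}{b_j}\Big).$$

*Proof.* Wait until the interval starting at the present time is $r_j$-rich. By (6), the first part of the block is then over. Wait for a second $r_j$-rich interval. After that, it remains at most to finish the level-$(j-1)$ block in progress, and there is nothing to finish if $j=1$. The first claim follows by induction, and it gives $m_j\le b_j$.

By Wald's identity, $m_j=t_j+v_jm_{j-1}$. Therefore
$$v_jm_{j-1}/m_j=1-t_j/m_j\le1-t_j/b_j.$$
Multiply over $j$ and use $m_0=1$. ∎

Marks of all levels will draw on the entropy of the same path. The next lemma shows that this causes no loss depending on $J$. It is the reason for taking $\gamma>1$.

**Lemma 3.3.** *In a block of level $J$, choose any marks, at times $s_1<\dots<s_k$ and of levels $j_1,\dots,j_k$. Let $s_{k+1}$ be the final time of the block. Then*
$$\sum_{i=1}^kr_{j_i}\le\frac\Lambda2\sum_{l=1}^k\operatorname{diam}[s_l,s_{l+1}].$$

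*Proof.* Put $x_l=\operatorname{diam}[s_l,s_{l+1}]$. Let $s_i'$ be the final time of the level-$j_i$ block to which the $i$th mark belongs. The interval $[s_i,s_i']$ is $r_{j_i}$-rich. Cutting it at the times $s_l$ gives
$$r_{j_i}\le\sum_{l:\ s_i\le s_l<s_i'}r_{j_i}\min\big(1,(x_l/r_{j_i})^\gamma\big).$$
The intervals $[s_i,s_i')$ of any one level are disjoint. Summing over $i$, we get
$$\sum_ir_{j_i}\le\sum_l\sum_{j=1}^Jr_j\min\big(1,(x_l/r_j)^\gamma\big).$$
By (6), the terms with $r_j\le x_l$ sum to at most $2x_l$, and the others sum to at most $x_l/(1-2^{1-\gamma})$. ∎

## 4. The boosted aggregate

We keep the notation of Section 3 and put $\eta_j=e^{-r_j/\Lambda}$. In this section we assume that
$$q(x)\ge ce^{-C|x|^2}\quad\text{for all }x,\tag{7}$$
and that, for each $j$,
$$q(a^{-1}z)\ge\eta_j\quad\text{for all }a\in B_j,\ z\in\partial B_j.\tag{8}$$

A *boost* $Z$ is a finite set of pairs $(z,\eta)$ with $z\in\Gamma$ and $\eta>0$. Let $\mathcal E_Z$ be the event that $\xi_z\le\eta$ for all $(z,\eta)\in Z$. Put
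$$\mathbb P_Z=\mathbb P(\,\cdot\mid\mathcal E_Z),\qquad w_Z=\mathbb E_ZW.$$
Under $\mathbb P_Z$ the thresholds are still independent. By (4), $w_Z$ is finite and
$$\Delta w_Z(x)=\mathbb E_ZI_\infty(x)\le\mathbb E_Z\xi_x\le1.\tag{9}$$
Thus one step of the walk increases $w_Z$ by at most $1$ on average. With one more boosted site, the entire first part of a block costs only a constant.

**Lemma 4.1.** *Let $\sigma$ be the exit time of $xB_j$. For every boost $Z$,*
$$\mathbf E_x\,w_{Z\cup\{(X_\sigma,\eta_j)\}}(X_\sigma)\le w_Z(x)+g+1.$$

*Proof.* Let $B=xB_j$, and let $T\le\infty$ be the first time the aggregate meets $B$.

*Step 1.* We claim that for $z\in\partial B$,
$$w_{Z\cup\{(z,\eta_j)\}}(z)\le\mathbb E_ZW_T(z)+1.\tag{10}$$
Couple the two conditional laws so that all thresholds agree except at $z$, where the new threshold satisfies $\xi_z'\le\min(\xi_z,\eta_j)$. The two aggregates agree until $z$ joins the new one. After that, the new odometer at $z$ is constant. If this happens by time $T$, or if $T=\infty$, its final value is at most $W_T(z)$.

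Otherwise the new aggregate meets $B$ at time $T$. From then on $\kappa(z)\ge\eta_j$, by (8). By (3), the new odometer at $z$ gains at most $\xi_z'/\eta_j\le1$ after time $T$. This proves (10).

*Step 2.* For each realization of the aggregate, (4) gives
$$\mathbf E_xW_T(X_\sigma)=W_T(x)+\mathbf E_x\sum_{i<\sigma}I_T(X_i)\le W(x)+g\sum_{y\in B}I_T(y).$$
It remains to show that $\mathbb E_Z\sum_{y\in B}I_T(y)\le1$. This is clear if $o\in B$, since then $T=0$.

Otherwise, let $l_y$ be the value of $I_T(y)$ in the process in which $y$ is forbidden to join, with $T$ computed in that process. Then $l_y$ is independent of $\xi_y$, and $I_T(y)=\min(\xi_y,l_y)$. By Fact 2.2,
$$\mathbb E_ZI_T(y)\le\mathbb P_Z(\xi_y<l_y).$$
On the event $\{\xi_y<l_y\}$, the site $y$ is the first site of $B$ to join. These events are therefore disjoint, and their probabilities sum to at most $1$. ∎

For a block $\omega$, let $Z(\omega)$ be the boost consisting of a pair $(z,\eta_j)$ for each of its marks, where $z$ is the site and $j$ the level of the mark. Marks in all sub-blocks are included. Write $\omega_0$ and $\omega_*$ for the first and last sites of $\omega$.

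**Lemma 4.2.** *Let $\omega$ be a random block of level $j$ started at $x$. For every boost $Z$,*
$$\mathbf E_x\,w_{Z\cup Z(\omega)}(\omega_*)\le w_Z(x)+c_j,\qquad\text{where }c_j=\big(1+(g+1)j\big)v_1\cdots v_j.$$

*Proof.* For $j=0$ this is (9). For $j\ge1$, let $M_i$ be the value of $w_{Z'}$ at the position reached after the first part and $i$ sub-blocks. Here $Z'$ consists of $Z$ and all marks made so far.

Lemma 4.1 gives $\mathbf E_xM_0\le w_Z(x)+g+1$. By the induction hypothesis, $M_i-ic_{j-1}$ is a supermartingale. The number of sub-blocks is a stopping time of mean $v_j$, and $M_i\ge0$. Optional stopping and Fatou's lemma bound the expectation in the statement by
$$w_Z(x)+g+1+v_jc_{j-1}\le w_Z(x)+c_j.\qquad∎$$

We now show that, after averaging over the blocks that end at a given site, the conditioning has almost no effect. Let $n$ be large, let $R\le n$ be an integer, and assume that
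$$r_1\ge\log^2n.\tag{11}$$
Let $\Omega_y$ be the finite set of complete level-$J$ blocks of length at most $R$ that end at $y$, with arbitrary starting point. For a path $\omega$, put $p(\omega)=|S|^{-\operatorname{length}(\omega)}$. Each sequence of increments gives exactly one path ending at $y$, so
$$\sum_{\omega\in\Omega_y}p(\omega)\le1.$$
Put $L_\omega=\mathbf 1_{\mathcal E_{Z(\omega)}}/\mathbb P(\mathcal E_{Z(\omega)})$. Write $\omega\sim\omega'$ if the two blocks have a marked site in common; this includes $\omega=\omega'$. The next estimate is a second moment computation over random paths, in the spirit of [5].

**Lemma 4.3.** *For large $n$, every $y$ and every $\omega'\in\Omega_y$,*
$$\sum_{\omega\in\Omega_y:\ \omega\sim\omega'}p(\omega)\,\mathbb E[L_\omega L_{\omega'}]\le n^{-20}.$$

*Proof.* Given $\omega\sim\omega'$, let $s_1<\dots<s_k$ be the times of those marks of $\omega$ whose sites are marked in $\omega'$. Let $j_1,\dots,j_k$ be their levels, and let $s_{k+1}$ be the length of $\omega$. The thresholds are independent, and $\mathbb P(\xi\le\eta)\ge\eta/2$ for $\eta\le1$. Hence, by Lemma 3.3,
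$$\mathbb E[L_\omega L_{\omega'}]\le\prod_{i=1}^k2e^{r_{j_i}/\Lambda}\le\big(2e^{-r_1/\Lambda}\big)^k\prod_{l=1}^ke^{\operatorname{diam}[s_l,s_{l+1}]}.\tag{12}$$

The definition of $d$ gives $P^m(a,b)e^{d(a,b)}\le g$ for all $m,a,b$. Since $P$ is doubly stochastic, for any $z,z'$ and $1\le s\le R$ we get
$$\mathbf E_z\big[e^{\operatorname{diam}[0,s]};X_s=z'\big]\le\sum_{0\le i<i'\le s}\ \sum_{a,b}P^i(z,a)\,P^{i'-i}(a,b)e^{d(a,b)}\,P^{s-i'}(b,z')\le gR^2.\tag{13}$$

Now sum (12) against $p(\omega)$. For fixed $k$ there are at most $R^{k+1}$ choices of the times and at most $R^k$ choices of the shared sites. With these fixed, drop the requirement that the path be a block. The initial segment has a free starting point, so it has total weight $1$. Each of the other $k$ segments contributes at most $gR^2$, by (13). The sum is therefore at most
$$R\sum_{k\ge1}\big(2gR^4e^{-r_1/\Lambda}\big)^k,$$
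which is at most $n^{-20}$ for large $n$, by (11). ∎

**Lemma 4.4.** *For large $n$, every $y$ with $|y|\le2n$, and all weights $a:\Omega_y\to[0,1]$,*
$$\sum_{\omega\in\Omega_y}a(\omega)p(\omega)\big(w(y)-w_{Z(\omega)}(y)\big)\le n^{-5}\big(w(y)+1\big).$$

*Proof.* Put $Y=\sum_\omega a(\omega)p(\omega)L_\omega$ and $\mu=\mathbb EY\le1$. The left side equals $\mathbb E[(\mu-Y)W(y)]$.

We bound the lower tail of $Y$ by Janson's argument [15], which we recall because our sum is weighted. Let $\psi(t)=\mathbb Ee^{-tY}$ for $t\ge0$. Given $\omega$, write $Y=Y_\omega+Y_\omega'$, where $Y_\omega$ collects the terms with $\omega'\sim\omega$. Both parts are decreasing functions of the thresholds, and $Y_\omega'$ is independent of $\mathcal E_{Z(\omega)}$. Harris' inequality for the product measure $\mathbb P_{Z(\omega)}$ gives
$$\mathbb E_{Z(\omega)}e^{-tY}\ge\mathbb E_{Z(\omega)}e^{-tY_\omega}\cdot\mathbb Ee^{-tY_\omega'}\ge\big(1-t\,\mathbb E[L_\omega Y_\omega]\big)\psi(t).$$
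Multiply by $a(\omega)p(\omega)$, sum over $\omega$, and apply Lemma 4.3. This yields $-\psi'/\psi\ge\mu-tn^{-20}$, and so
$$\log\psi(t)\le-t\mu+t^2n^{-20}/2.$$
Taking $t=n^{15}$ in Chernoff's bound, we obtain
$$\mathbb P(Y\le\mu-n^{-5})\le e^{-n^{10}/2}.$$
By Cauchy–Schwarz,
$$\mathbb E[(\mu-Y)W(y)]\le n^{-5}w(y)+e^{-n^{10}/4}\,\|W(y)\|_2 .$$
Finally, (4) and (7) give $\|W(y)\|_2\le\sqrt2/q(y)\le Ce^{Cn^2}$. ∎

## 5. Proof of the main theorems

We first combine the preceding lemmas into one density estimate.

**Proposition 5.1.** *Assume (7), and suppose that $H(n)\le Cn^{1-a}$ for all $n$, where $0<a<1$. Let $n$ be large. Suppose that $r_j,B_j$, for $1\le j\le J$, satisfy (6), (8), (11) and $b_J\le n^{a^2/20}$. Then*
$$\frac{N(n)}n\le CJ\prod_{j=1}^J\Big(1-\frac{t_j}{b_j}\Big)+Cn^{-a/4}.$$
*Neither $C$ nor the required size of $n$ depends on $J$, $r_j$ or $B_j$.*

*Proof.* Let $\pi(x)=\sum_{i<n}P^i(o,x)$, a measure of mass $n$. Put $m=\lceil n^{a/4}\rceil$ and $R=\lfloor n^{a^2/10}\rfloor$.

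*Step 1.* We discard a small part of $\pi$, so that what remains is uniformly dominated on word balls of radius $R$.

By symmetry, $P^i(o,xs)=P^i(s,x^{-1})$ and $P^{i+1}(o,x)=P^{i+1}(o,x^{-1})$. So (1) and Cauchy–Schwarz give, for $s\in S$,
$$\sum_x|\pi(xs)-\pi(x)|\le2+\sqrt{2|S|nH(n)}\le Cn^{1-a/2}.\tag{14}$$
Let $Q=(P^m+P^{m+1})/2$. Call $x$ *good* if
$$Q\big(x,\{z:\pi(z)\ge\pi(x)/2\}\big)\ge1/2,$$
and let $\nu$ be the restriction of $\pi$ to the good points. By (14),
$$\|\pi-\nu\|_1\le4\sum_{x,z}Q(x,z)|\pi(z)-\pi(x)|\le Cmn^{1-a/2}\le Cn^{1-a/4}.\tag{15}$$

If $|x^{-1}y|\le R$, then (1) and $h_m\le H(m)/m$ give
$$\|Q(x,\cdot)-Q(y,\cdot)\|_1\le CRm^{-a/2}\le1/4.$$
If $x$ is also good, it follows that $Q\pi(y)\ge\pi(x)/8$. Thus $\tilde\pi=8Q\pi$ satisfies
$$\nu(x)\le\tilde\pi(y)\qquad\text{whenever }|x^{-1}y|\le R.\tag{16}$$
Since $w(o)=0$ and $\Delta w\le1$, we have $\mathbf E_ow(X_i)\le i$. As $Q$ is symmetric, this gives
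$$\sum_y\tilde\pi(y)\big(w(y)+1\big)\le Cn^2.\tag{17}$$

*Step 2.* Let $\zeta$ be the length of a block of level $J$, and consider
$$D=\sum_x\nu(x)\big(\mathbf E_xw(X_{\zeta\wedge R})-w(x)\big).$$
We bound $D$ from above. By Lemma 3.2, $\mathbf P(\zeta>l\lceil2b_J\rceil)\le2^{-l}$ for all integers $l\ge 0$. Therefore
$$\mathbf P(\zeta>R)\le n^{-5},\qquad\mathbf E(\zeta\wedge R)\ge m_J-b_Jn^{-5}\ge m_J/2.\tag{18}$$
By (16) and left invariance, paths with $\zeta>R$ contribute at most $n^{-5}\sum_y\tilde\pi(y)w(y)$ to $\sum_x\nu(x)\mathbf E_xw(X_{\zeta\wedge R})$.

The remaining paths contribute
$$\sum_y\sum_{\omega\in\Omega_y}\nu(\omega_0)p(\omega)\,w(y).$$
Only sites with $|y|\le2n$ and $\tilde\pi(y)>0$ matter. For each of them, apply Lemma 4.4 with the weights $\nu(\omega_0)/\tilde\pi(y)$, which lie in $[0,1]$ by (16). The last sum is then at most
$$\sum_x\nu(x)\,\mathbf E_xw_{Z(\omega)}(\omega_*)+n^{-5}\sum_y\tilde\pi(y)\big(w(y)+1\big).$$
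Lemma 4.2 with $Z=\varnothing$, together with (17), now gives
$$D\le nc_J+1.\tag{19}$$

*Step 3.* We bound $D$ from below. By (5), the function $f=\Delta w$ takes values in $[0,1]$, and $\sum_x\pi(x)f(x)\ge N(n)-g$. By (14) and (15), for every $z$ with $|z|\le R$,
$$\sum_x\nu(x)f(xz)\ge N(n)-Cn^{1-a/4}.$$
Consequently,
$$D=\mathbf E_o\sum_{i<\zeta\wedge R}\ \sum_x\nu(x)f(xX_i)\ge\mathbf E(\zeta\wedge R)\,\big(N(n)-Cn^{1-a/4}\big).$$
Comparing this with (18) and (19), we get
$$N(n)/n\le4c_J/m_J+Cn^{-a/4}.$$
The definition of $c_J$ and Lemma 3.2 finish the proof. ∎

**Proof of Theorem 1.2.** It suffices to treat large $n$. In parts 2 and 3, the standing assumptions of Proposition 5.1 hold with $a=1-\beta$. For this we use Lemma 2.1(c) and the bound $G(o,x)\ge|S|^{-|x|}$.

*Part 3.* Fix $1<\gamma<1/\beta$. Lemma 2.1(a) and Lemma 3.1 with $\gamma'=1/\beta$ give $\theta(r)\le Cr^{1/\beta}$.

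Index the levels by the integers $j$ with $2\log_2\log n\le j\le c_0\log n$. Take $r_j=2^j$, and let $B_j$ be the word ball of radius $c_02^jj^{-\alpha}$. For a small enough constant $c_0$, all hypotheses of Proposition 5.1 hold. We have $b_j\le C2^{j/\beta}$, and Lemma 2.1(c) gives $t_j\ge c(2^jj^{-\alpha})^{1/\beta}$. Hence
$$\sum_jt_j/b_j\ge c\sum_jj^{-\alpha/\beta}\ge c(\log n)^{1-\alpha/\beta}.$$
The number of levels is $O(\log n)$, so Proposition 5.1 gives the claim.

*Part 2.* Let $B_j$ be the Green ball of a large radius $k_j$, and put $r_j=Mk_j$ with $M=3p\Lambda+3$. Then $\operatorname{diam}B_j<r_j$, and (8) holds because $q\ge ce^{-p\,d(o,\cdot)}$. Also $t_j=\tau(k_j)$.

If $H(n)\ge cn^\beta$, take $\gamma$ and $r_j=2^j$ as in part 3. By Lemma 2.1(b), $t_j/b_j\ge c$ at each of at least $c\log n$ levels. This gives the power bound.

In general, Lemma 2.1 gives only
$$c\rho^{1/\beta}\le\tau(\rho)\le C\rho^3,$$
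and we have to select the scales. Fix $1<\gamma<\gamma'<1/\beta$, and note that $1/\beta\le3$. We claim that for every large $k_0$ there is $k\in[k_0,k_0^C]$ with
$$\theta(Mk)\le C\tau(k).\tag{20}$$

To see this, put $F(\rho)=\tau(\rho)/\rho^{\gamma'}$ and fix $E$ with $E(1/\beta-\gamma')>3$. Choose $k'\in[d_0,k_0^E]$ at which $F$ is at least half its supremum over that interval. The two bounds on $\tau$ force $k'\ge k_0$. Next choose $k\ge k'$ at which $\tau(\rho)/\rho^4$ is at least half its supremum over $\rho\ge k'$. The upper bound on $\tau$ gives $k\le Ck'^4$.

By the choice of $k$, we have $F\le2M^4F(k)$ on $[k',Mk]$. By the choice of $k'$, we then have $F\le4M^4F(k)$ on all of $[d_0,Mk]$. Lemma 3.1 now gives (20).

Apply the claim first with $k_0=\log^2n$ to get $k_1$, and then with $k_0=k_j^4$ to get $k_{j+1}$. The bounds on $\tau$ give $\tau(k_{j+1})\ge2\tau(k_j)$, so (20) implies $b_j\le C\tau(k_j)=Ct_j$. Since $\log k_j\le C^j\log\log n$, we may take $J=\lfloor c\log\log n\rfloor$ in Proposition 5.1. We obtain
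$$N(n)/n\le CJ(1-c)^J+Cn^{-a/4}\le C(\log n)^{-\delta}.$$

*Part 1.* The aggregate needs time to screen a distant point, and during that time the odometer there grows. This is the principle behind the mass bounds of Ball and Witten [3] and Kesten [17].

Let $\rho=c_0H(n)$. By subadditivity, $H(n)\le9H(\lfloor n/8\rfloor)$. So for small $c_0$, Lemma 2.1(a) gives $\tau(4\rho)\le n/4$. With probability at least $3/4$, the walk from $o$ therefore leaves the ball of radius $4\rho$ by time $n$. It then returns to the ball of radius $\rho$ with probability at most $Ce^{2\rho}e^{-3\rho}$.

Outside the smaller ball, $G(o,\cdot)\le ge^{-\rho}$. Also $\mathbb E\sum_x\kappa_{A_s}(x)\le Ke^{Ks}$. Hence, for all $s\le t:=\rho/(2K)$,
$$1-\mathbb E\,\mathbf E_ou_{A_s}(X_n)\le\tfrac14+Ce^{-\rho}+gKe^{Ks-\rho}\le\tfrac12.$$
By (5), $N(n)\ge\mathbb E\,\mathbf E_oW_t(X_n)\ge t/2\ge cH(n)$. ∎

For Theorem 1.1 we need one more fact about entropy. It is presumably known, and we include a proof that works for every generating set.

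**Lemma 5.2.** *If $\Gamma$ is solvable of exponential growth, then $H(n)\ge c\sqrt n$.*

*Proof.* We use a theorem of Groves and a lemma of Tits; see [9, Theorem 1.6, Lemma 2.2 and Section 5]. They provide a finite-index subgroup $\Gamma_0$, which we may take to be normal, and an action of $\Gamma_0$ on a local field by affine maps $z\mapsto a(x)z+b(x)$. The image of $\Gamma_0$ is nonabelian, and the homomorphism $\chi=\log|a|$ is not identically zero.

Choose words $u,v$ in $S$ representing elements of $\Gamma_0$ whose affine maps do not commute. Then $h=uv(vu)^{-1}$ acts as a translation by some $b\ne0$. Let $\ell$ be the length of the word $uv$, and cut the first $n$ steps of the walk into pieces of $\ell$ steps and a remainder. Call a piece *switchable* if it starts in $\Gamma_0$ and spells $uv$ or $vu$.

Exchanging these two words does not change the starting points of later pieces modulo the normal subgroup $[\Gamma_0,\Gamma_0]$. So it preserves the set of switchable pieces and the values of $\chi$ at their starting points. Given this set and all other steps, the choices between $uv$ and $vu$ are independent fair bits $\epsilon_i$.

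Let $X_n^0$ be the endpoint, and $Y_i$ the start of the $i$th switchable piece, when all switchable pieces spell $vu$. Then
$$X_n=\prod_i\big(Y_ihY_i^{-1}\big)^{\epsilon_i}\cdot X_n^0,$$
and the product over $i$ acts as the translation by $b\sum_i\epsilon_ia(Y_i)$. If $m$ of the numbers $\chi(Y_i)$ are pairwise at distance at least $1$, the corresponding $2^m$ subsums are distinct. Hence $H(n)\ge(\log2)\,\mathbf Em$, where $m$ is the size of the largest such family.

Observed at the successive starts of pieces that lie in $\Gamma_0$, the function $\chi$ performs a nondegenerate symmetric random walk whose steps have exponential tails. With probability bounded below, it visits at least $c\sqrt n$ intervals $[i,i+1)$ before time $n/2$. At each first visit to such an interval, the next piece is switchable with probability $2|S|^{-\ell}$. Thus $\mathbf Em\ge c\sqrt n$ for large $n$. ∎

**Proof of Theorem 1.1.** All the listed groups are solvable of exponential growth, so $H(n)\ge c\sqrt n$ by Lemma 5.2.

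They also satisfy $\mathbf E_o|X_n|\le C\sqrt n$. This holds for every finitely supported symmetric walk on a finitely generated solvable group of finite Prüfer rank, a class that contains the polycyclic groups and $BS(1,m)$; see [10, Corollary 1.10] and the earlier work [19]. For the lamplighter group, $|X_n|$ is at most a constant times one plus the diameter of the range of the projected walk on $\mathbb Z$.

Parts 1 and 3 of Theorem 1.2, with $\beta=1/2$ and $\alpha=0$, give the two bounds. ∎
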